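\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\AND}{\operatorname{AND}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\cF}{\mathcal F}

\title{\bfseries Approximate Competitive Equilibrium for Chores:\\ Faster Algorithms and Conditionally Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We study approximate competitive equilibria in linear Fisher markets with $n$ agents and $m$ divisible chores. For equal earning requirements, the greedy Frank-Wolfe method of Chaudhury, Kroer, Mehta and Nan finds one by solving $\tilde O(n/\eps^2)$ linear programs. They asked whether the exponent of $1/\eps$ can be lowered. The answer depends on the notion of approximation. An $\eps$-approximate equilibrium needs only $O(n\log m/\eps)$ linear programs. For an $\eps$-strongly approximate equilibrium we reduce the number to $O(\log m/\eps^2)$, for arbitrary earning requirements. A variant uses one linear program and, for equal requirements, $\tilde O(nm/\eps^3)$ further operations. Finally, we show that the exponents $1$ and $2$ are optimal among all algorithms with polynomial dependence on the input size, even for equal requirements, unless the Sink-of-Verifiable-Line problem can be solved polynomially faster than by walking along the line.

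\section{Introduction}

In a Fisher market with chores, $n$ agents share $m$ divisible tasks that none of them wants to do. Agent $i$ suffers disutility $d_{ij}$ per unit of chore $j$ and must earn $B_i$. A competitive equilibrium (CE) sets a price for every chore so that all chores are completed while each agent earns her requirement with the least possible disutility. With equal requirements the resulting allocation is envy-free and Pareto-optimal~\cite{BMSY}.

Computing an exact CE is CLS-complete~\cite{KMN,LMTYZ}, so efficient algorithms are expected to be approximate. Two notions are in use. An \emph{$\eps$-approximate} CE allows a relative error $\eps$ in every equilibrium condition. An \emph{$\eps$-strongly approximate} CE allows it only in the earnings. Chaudhury, Kroer, Mehta and Nan~\cite{CKMN} introduced a dual Eisenberg-Gale program for chores. Their main theorem says that the greedy Frank-Wolfe method (GFW) on this program reaches an $\eps$-strongly approximate CE after
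\begin{equation}\label{eq:old}
O\Big(\frac{n}{\eps^2}\cdot\frac{\max_iB_i}{\min_iB_i}\cdot\log\frac{m\max_{i,j}d_{ij}}{\min_iB_i}\Big)
\end{equation}
iterations, each of which solves a linear program (LP). They asked for any polynomial improvement in the dependence on $1/\eps$, even for the weaker notion. We address the following question.
\begin{quote}
\emph{What is the right dependence on $1/\eps$, and how much of the rest of \eqref{eq:old} is needed?}
\end{quote}

\paragraph{Organization.} After stating our results and discussing earlier work, we fix notation in Section~\ref{sec:prelim}. Section~\ref{sec:gfw} proves the $1/\eps$ rate. Section~\ref{sec:auction} presents the algorithm for strongly approximate CE, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:conclusion} lists open problems.

\subsection{Our Contributions}

Let $\kappa$ be the ratio of the average to the smallest earning requirement, and let $D$ be the ratio of the largest to the smallest disutility. In our bounds, $\tilde O$ hides factors logarithmic in $n$, $m$ and $\kappa$.

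\paragraph{A $1/\eps$ rate.} GFW finds an $\eps$-approximate CE in at most $1+n\kappa\log m/\eps$ iterations (Theorem~\ref{thm:weak}). This answers the question of~\cite{CKMN}. The proof is short: we pair the allocation produced by an LP with the prices \emph{before} the step, whereas~\cite{CKMN} use the prices after it.

\paragraph{Fewer LPs, and nearly linear time.} Interleaving GFW with two monotone auctions gives an $\eps$-strongly approximate CE after $O(\log(2m)/\eps^2)$ LPs (Theorem~\ref{thm:strong}). This removes $n$, the earning requirements and the disutilities from \eqref{eq:old}. Up to logarithms, the auctions never cost more than writing down the LPs counted in \eqref{eq:old}. Unlike \eqref{eq:old}, the total running time is polynomial in $1/\eps$ and the input length for arbitrary requirements. A variant takes $\tilde O(nm\kappa/\eps^3)$ operations and a single LP, and needs no LP if an $\eps$-approximate CE suffices.

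\paragraph{Matching conditional lower bounds.} We encode a verifiable sequential computation of length $T$ in a small market with equal requirements, at accuracy about $T^{-1/2}$ (Theorem~\ref{thm:lower}). Lowering the exponent below $2$ for the strong notion, or below $1$ for the weak notion, would therefore speed up every such computation polynomially (Corollary~\ref{cor:lower}). Some assumption is unavoidable here, since exact CE can be found in polynomial time if $\mathrm P=\mathrm{NP}$.

\subsection{Related Work}

For equal requirements, the exterior point method of Boodaghians et al.~\cite{BCM} solves $\tilde O(n^3/\eps^2)$ quadratic programs, and the combinatorial algorithm of Chaudhury et al.~\cite{CGMM} takes $\tilde O(nm/\eps^2)$ iterations. After~\cite{CKMN}, Chen, Jiang and So~\cite{CJS} gave a method with a $1/\eps^2$ worst-case rate that also converges linearly, with instance-dependent constants. They also gave an LP-free method with $\tilde O(m^2/\eps^3)$ iterations of $O(nm+m^2)$ operations each. T\^atonnement for chores is studied in~\cite{Tat1,Tat2}.

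CLS-hardness was proved independently by Liu et al.~\cite{LMTYZ} and by Kroer, Mehta and Nan~\cite{KMN}. Both reductions use unequal requirements. They rule out a polylogarithmic dependence on $1/\eps$ unless CLS is easy, but do not identify an exponent. As in~\cite{LMTYZ}, our construction expands the market potential to second order and approximates quadratics by sums of absolute values. It differs in that it uses equal requirements and can afford almost no loss of accuracy.

We use several known ideas. The $O(1/t)$ decay of the Frank-Wolfe gap in convex maximization is standard; see~\cite{YS}. Our auctions follow the auction and push-relabel methods~\cite{Ber,GT}, and auctions were applied to goods markets in~\cite{GK}. The lower bound encodes circuits by conflict graphs as in~\cite{FGLSS}, and its chain of registers resembles the hard functions of Carmon et al.~\cite{CDHS}. Sink-of-Verifiable-Line comes from~\cite{AKV,BPR}, and Hub\'a\v{c}ek and Yogev~\cite{HY} used it to show cryptographic hardness of CLS.

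\section{Preliminaries}\label{sec:prelim}

\subsection{Fisher Market with Chores}

All $d_{ij}$ and $B_i$ are positive rationals. We scale money so that $\sum_iB_i=1$; then $\min_iB_i=1/(n\kappa)$. An \emph{allocation} is a matrix $x\ge0$ with $\sum_ix_{ij}=1$ for all $j$. Throughout, $0<\eps<1$.

\begin{definition}[\cite{BCM,CKMN}]\label{def:ce}
A pair $p\in\mathbb R^m_{\ge0}$, $x\in\mathbb R^{n\times m}_{\ge0}$ is an \emph{$\eps$-approximate CE} if, for all $i$ and $j$,
\begin{enumerate}
\item[(1)] $(1-\eps)B_i\le\inp p{x_i}\le B_i/(1-\eps)$;
\item[(2)] $(1-\eps)\inp{d_i}{x_i}\le\inp{d_i}{y}$ for every $y\ge0$ with $\inp py\ge\inp p{x_i}$;
\item[(3)] $1-\eps\le\sum_kx_{kj}\le1/(1-\eps)$.
\end{enumerate}
It is \emph{$\eps$-strongly approximate} if, in addition, conditions (2) and (3) hold with $\eps=0$.
\end{definition}

\subsection{The Dual Program and the GFW Step}

For $\beta,w\in\mathbb R^n_{>0}$ let $\dist(\beta,w)=\max_i|\log(\beta_i/w_i)|$, and define
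\[
p_j(\beta)=\min_i\beta_id_{ij},\qquad P(\beta)=\sum_jp_j(\beta),\qquad \Psi(\beta)=\log P(\beta)-\sum_iB_i\log\beta_i .
\]
The function $\Psi$ is the scale-invariant form of the dual objective of~\cite{CKMN}. The \emph{load} of agent $i$ is $L_i(\beta,x)=\beta_i\inp{d_i}{x_i}$. An allocation $x$ is \emph{$\eta$-tight} for $\beta$ if $x_{ij}>0$ implies $\beta_id_{ij}\le e^\eta p_j(\beta)$, and \emph{tight} if this holds with $\eta=0$. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] $P$ is concave and $1$-homogeneous. Its supergradients at $\beta$ are the vectors $(\inp{d_i}{x_i})_i$ with $x$ tight.
\item[(F2)] If $x$ is $\eta$-tight and $|\log(L_i(\beta,x)/B_i)|\le\eps-\eta$ for all $i$, then $(p(\beta),x)$ is an $\eps$-approximate CE. It is strongly approximate if $\eta=0$.
\item[(F3)] If $(p,x)$ is a strongly approximate CE and $\beta_i=\max_jp_j/d_{ij}$, then $p=p(\beta)$, $x$ is tight, and the loads equal the earnings.
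\end{enumerate}

When $P(\beta)=1$, a \emph{GFW step} moves from $\beta$ to the $w$-part $\beta^+$ of an optimal vertex of
\begin{equation}\label{eq:lp}
\mu(\beta)=\min\Big\{\sum_iB_i\frac{w_i}{\beta_i}\;:\;w,p\ge0,\ \ p_j\le d_{ij}w_i\ \ \forall i,j,\ \ \sum_jp_j=1\Big\}.
\end{equation}
Note that $0<\mu(\beta)\le1$. Call $\beta$ \emph{reduced} if $P(\beta)=1$ and $\beta_i=\max_jp_j(\beta)/d_{ij}$ for all $i$. By optimality, $\beta^+$ is reduced.

\section{A $1/\eps$ Rate for Greedy Frank-Wolfe}\label{sec:gfw}

We first choose a starting point that removes the disutilities from all iteration bounds.

\begin{lemma}\label{lem:start}
Let $j^*$ maximize $\sum_iB_i\log d_{ij}$, and let $\beta^0_i$ be proportional to $1/d_{ij^*}$ with $P(\beta^0)=1$. Then $\beta^0$ is reduced and $\sup\Psi-\Psi(\beta^0)\le\log m$.\footnote{A maximizer up to an additive constant serves equally well, and adds that constant to $\log m$.}
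\end{lemma}
\begin{proof}
Every agent attains the minimum in $p_{j^*}(\beta^0)$, so $\beta^0$ is reduced. Keeping only this term of $P$ gives $\Psi(\beta^0)\ge\sum_iB_i\log d_{ij^*}$. For any $w$ we have $p_j(w)\le\prod_i(w_id_{ij})^{B_i}$, so $\Psi(w)\le\log m+\sum_iB_i\log d_{ij^*}$.
\end{proof}

\begin{lemma}\label{lem:step}
If $P(\beta)=1$, then for every $w>0$,
\[
\Psi(\beta^+)\ge\Psi(\beta)-\log\mu(\beta)\ge\Psi(w)-\tfrac12\dist(\beta,w)^2 .
\]
\end{lemma}
\begin{proof}
The first inequality is Jensen's inequality. For the second, $w/P(w)$ is feasible in \eqref{eq:lp}. Hence, by Hoeffding's lemma,
\[
\log\big(\mu(\beta)P(w)\big)\le\log\sum_iB_i\frac{w_i}{\beta_i}\le\sum_iB_i\log\frac{w_i}{\beta_i}+\tfrac12\dist(\beta,w)^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:weak}
Started at $\beta^0$, GFW finds an $\eps$-approximate CE in at most $1+n\kappa\log m/\eps$ iterations. All chores are allocated exactly.
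\end{theorem}
\begin{proof}
By Lemma~\ref{lem:step}, an iteration with $1-\mu(\beta)>\eps\min_iB_i$ increases $\Psi$ by more than $\eps/(n\kappa)$. By Lemma~\ref{lem:start}, within the stated number of iterations we therefore solve \eqref{eq:lp} at some $\beta$ for which $\mu=\mu(\beta)$ satisfies $1-\mu\le\eps B_i$ for all $i$.

The dual solution of this LP is a nonnegative matrix whose columns sum to at least $\mu$ and whose $i$-th row has disutility at most $B_i/\beta_i$. Normalizing its columns gives an allocation $x$ with $L_i:=L_i(\beta,x)\le B_i/\mu$. Let $p=p(\beta)$. Then $\inp p{x_i}\le L_i\le B_i/\mu\le B_i/(1-\eps)$. The earnings sum to $P(\beta)=1$, so
\[
\inp p{x_i}\ge1-\frac{1-B_i}{\mu}=\frac{B_i-(1-\mu)}{\mu}\ge(1-\eps)\frac{B_i}\mu\ge(1-\eps)\max\{B_i,L_i\}.
\]
This proves condition (1). If $\inp py\ge\inp p{x_i}$, then $\beta_i\inp{d_i}y\ge\inp py\ge(1-\eps)\beta_i\inp{d_i}{x_i}$, which is condition (2).
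\end{proof}

\section{Greedy Frank-Wolfe with Auctions}\label{sec:auction}

The factor $n\kappa$ arises because an entire LP may be spent on correcting one agent. We leave such corrections to cheap auctions, and solve an LP only when the agents have moved substantially on average.

Let $H_0=\lceil(20/\eps)\log(en\kappa)\rceil$, and let $H$ be either $n$ or $H_0$. Choose $\eta$ with $e^\eta$ rational such that
\[
\alpha:=100H\eta\in[\eps/20,\eps/10],\qquad\text{and put}\qquad\delta:=2H\eta=\alpha/50 .
\]
A pair $(\beta,x)$ is \emph{balanced} if $x$ is $2\eta$-tight for $\beta$ and $e^{-4\alpha}B_i\le L_i(\beta,x)\le e^{4\alpha}B_i$ for all $i$.

\subsection{Rounding a Balanced Pair}

Agents who demand much more pay lose chores to the others. The next lemma quantifies this.

\begin{lemma}\label{lem:compare}
Let $x$ be $\eta_1$-tight for $\beta$ and let $y$ be $\eta_2$-tight for $w$, where $\eta_1+\eta_2\le2\eta$. Put $z_i=\log(\beta_i/w_i)$, and suppose $\max_iz_i\le\alpha-2\eta$. Suppose also that, for some $\theta\ge0$ and $c>0$, every $i$ with $z_i>\theta$ satisfies
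\[
L_i(w,y)\le cB_i\qquad\text{and}\qquad L_i(\beta,x)\ge e^{2\alpha}cB_i .
\]
Then $\max_iz_i\le\theta+\delta$.
\end{lemma}
\begin{proof}
Let $A_t=\{i:z_i>t\}$. If $x_{ij}>0$ and $y_{kj}>0$, then $\beta_id_{ij}\le e^{\eta_1}\beta_kd_{kj}$ and $w_kd_{kj}\le e^{\eta_2}w_id_{ij}$. Hence $z_k\ge z_i-2\eta$ and $\beta_id_{ij}\le e^\alpha w_kd_{kj}$. Multiply the last inequality by $x_{ij}y_{kj}$ and sum over $i\in A_{t+2\eta}$ and all $j,k$. This gives
\[
\sum_{i\in A_{t+2\eta}}L_i(\beta,x)\le e^\alpha\sum_{k\in A_t}L_k(w,y).
\]
For $t\ge\theta$ it follows that $\sum_{i\in A_{t+2\eta}}B_i\le e^{-\alpha}\sum_{i\in A_t}B_i$. So the sets $A_\theta,A_{\theta+2\eta},\dots$ shrink strictly until they are empty. This takes at most $n$ steps. It also takes at most $H_0$ steps, because $e^{-\alpha H_0}<\min_iB_i$.
\end{proof}

\begin{lemma}\label{lem:round}
Given a balanced pair $(\beta,x)$, one LP yields an $\eps$-strongly approximate CE.
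\end{lemma}
\begin{proof}
Over the box $\dist(\beta,w)\le2\delta$, maximize the concave piecewise linear function
\[
P(w)-\sum_i\frac{B_i}{\beta_i}\max\big\{e^{6\alpha}(w_i-\beta_i),\,e^{-6\alpha}(w_i-\beta_i)\big\}.
\]
Let $w$ be optimal. By (F1), the dual solution is a tight allocation $y$ for $w$ with $L_i(w,y)\le e^{-6\alpha}B_i$ whenever $w_i<\beta_i$, and $L_i(w,y)\ge e^{6\alpha}B_i$ whenever $w_i>\beta_i$. Apply Lemma~\ref{lem:compare} with $\theta=0$, and again with the two pairs exchanged. We get $\dist(\beta,w)\le\delta$, so the box constraints are inactive. The optimality conditions then give $\beta_i\inp{d_i}{y_i}/B_i\in[e^{-6\alpha},e^{6\alpha}]$ for all $i$. Thus $|\log(L_i(w,y)/B_i)|\le7\alpha\le\eps$, and (F2) applies.
\end{proof}

\subsection{The Algorithm}

The \emph{bid} of agent $i$ for chore $j$ is $b_{ij}=\lfloor\eta^{-1}\log(\beta_id_{ij})\rfloor$. We maintain the invariant that $x_{ij}>0$ implies $b_{ij}\le1+\min_kb_{kj}$. In particular, $x$ is always $2\eta$-tight. There is an \emph{arc} from $i$ to $k$ via $j$ if $x_{ij}>0$ and $b_{ij}=b_{kj}+1$. A \emph{transfer} along this arc passes some of chore $j$ from $i$ to $k$.

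\begin{itemize}
\item The \emph{ascending auction} repeatedly serves an agent $i$ whose load exceeds $e^{4\alpha}B_i$. She transfers chores along outgoing arcs until her load equals this bound or no outgoing arc remains. If her load is still too high, she is \emph{raised}: $\beta_i\gets e^\eta\beta_i$.
\item The \emph{descending auction} repeatedly serves an agent $i$ whose load is below $e^{-4\alpha}B_i$. She takes chores along incoming arcs until her load equals this bound or no incoming arc remains. If her load is still too low, she is \emph{lowered}: $\beta_i\gets e^{-\eta}\beta_i$.
\end{itemize}

These operations preserve the invariant. A raised agent keeps load at least $e^{4\alpha}B_i$ for the rest of the ascending auction. A lowered agent keeps load at most $e^{-4\alpha}B_i$ for the rest of the descending auction. Raising or lowering agent $i$ is called a \emph{move}, and adds $\eta B_i$ to the \emph{movement} of the current round.

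\begin{algorithm}[h]
\caption{GFW with auctions}\label{alg}
\begin{algorithmic}[1]
\State $\beta\gets\beta^0$
\Loop\Comment{one round}
\State Give each chore to an agent with the lowest bid.
\State Run the ascending and then the descending auction; interrupt once the movement reaches $\alpha$.
\State If there was no interruption, \textbf{return} the output of Lemma~\ref{lem:round}.
\State Rescale $\beta$ so that $P(\beta)=1$, and set $\beta\gets\beta^+$.\label{line:gfw}
\EndLoop
\end{algorithmic}
\end{algorithm}

The descending auction never pushes a load above $e^{-4\alpha}B_i$. Hence a round without interruption ends at a balanced pair.

\subsection{Convergence and Running Time}

A single move need not increase $\Psi$. We show instead that an auction stays close to a point that does make progress.

\begin{lemma}\label{lem:track}
Suppose an initial segment of the ascending auction leads from $\beta'$ to $\beta''$, and $\dist(\beta',w')\le\theta\le\delta$. Then there is $w\ge w'$ with $\dist(\beta'',w)\le\theta+\delta$ and
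\[
P(w)\ge P(w')+e^{2\alpha}\sum_iB_i\log(w_i/w'_i).
\]
The same holds for the descending auction, with $w\le w'$ and with $e^{-2\alpha}$ in place of $e^{2\alpha}$.
\end{lemma}
\begin{proof}
Let $w$ maximize $P(w)-e^{2\alpha}\sum_iB_i\log w_i$ subject to $w'_i\le w_i\le\max\{w'_i,\beta''_i\}$. The displayed inequality holds because $w'$ is feasible. Also $w\le e^\theta\beta''$. First-order optimality and (F1) give a tight allocation $y$ for $w$ with $L_i(w,y)\le e^{2\alpha}B_i$ whenever $w_i<\beta''_i$.

Suppose that $\max_i\log(\beta_i/w_i)$ exceeds $\theta+\delta$ during the auction, and let $(\beta,x)$ be the first state in which it does. This maximum is then at most $2\delta+\eta\le\alpha-2\eta$. An agent with $\log(\beta_i/w_i)>\theta$ has $\beta_i>\beta'_i$. So she has been raised, and $L_i(\beta,x)\ge e^{4\alpha}B_i$. She also has $w_i<\beta''_i$. This contradicts Lemma~\ref{lem:compare} with $c=e^{2\alpha}$.

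For the descending auction, maximize $P(w)-e^{-2\alpha}\sum_iB_i\log w_i$ subject to $\min\{w'_i,\beta''_i\}\le w_i\le w'_i$. Now $L_i(w,y)\ge e^{-2\alpha}B_i$ whenever $w_i>\beta''_i$. The same argument applies with the two pairs exchanged and $c=e^{-4\alpha}$.
\end{proof}

\begin{lemma}\label{lem:progress}
Throughout a round, $P(\beta)\ge1/2$. An interrupted round increases $\Psi$ by at least $\alpha^2/10$. If $H=H_0$, this increase is achieved already before line~\ref{line:gfw}.
\end{lemma}
\begin{proof}
Let the round start at $\hat\beta$, so $P(\hat\beta)=1$. Consider any moment of the round, and let $m_+$ and $m_-$ be the movements of the two auctions so far. Apply Lemma~\ref{lem:track} to the ascending auction with $w'=\hat\beta$ and $\theta=0$, and then to the descending auction with $\theta=\delta$. We obtain $w$ with $\dist(\beta,w)\le2\delta$, and $s_+,s_-\ge0$ with $|s_+-m_+|\le\delta$ and $|s_--m_-|\le3\delta$, such that
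\[
P(w)\ge1+e^{2\alpha}s_+-e^{-2\alpha}s_-,\qquad\sum_iB_i\log(w_i/\hat\beta_i)=s_+-s_- .
\]
Here $s:=s_++s_-\le\alpha+\eta+4\delta\le1.1\alpha$. Hence $P(\beta)\ge e^{-2\delta}(1-s)\ge1/2$.

At an interruption we also have $s\ge0.92\alpha$. Since $\alpha\le0.1$ and $\log(1+u)\ge u-u^2$ for $|u|\le1/2$,
\begin{equation}\label{eq:gain}
\log(1+e^{2\alpha}s_+-e^{-2\alpha}s_-)-(s_+-s_-)\ge1.8\alpha s-1.5s^2\ge0.16\alpha^2 .
\end{equation}
Thus $\Psi(w)\ge\Psi(\hat\beta)+0.16\alpha^2$. By Lemma~\ref{lem:step}, line~\ref{line:gfw} reaches a value of at least $\Psi(w)-2\delta^2$. This proves the second claim.

Now let $H=H_0$, so that $\eta\le\alpha^2/100$. Apply Lemma~\ref{lem:track} to each auction separately, with $w'=\beta'$ and $\theta=0$. For the ascending auction, $z_i=\log(\beta''_i/w_i)$ lies in $[0,\delta]$ and is positive only for raised agents. Hence
\[
P(w)\le\sum_ie^{-z_i}L_i(\beta'',x)\le e^{2\eta}P(\beta'')-e^{2\alpha}\sum_iB_iz_i ,
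\]
and so $e^{2\eta}P(\beta'')\ge P(\beta')+e^{2\alpha}m_+$. For the descending auction the same computation gives $e^{2\eta}P(\beta'')\ge P(\beta')-e^{-2\alpha}m_-$. Together these imply $e^{5\eta}P(\beta)\ge1+e^{2\alpha}m_+-e^{-2\alpha}m_-$ at the interruption. By \eqref{eq:gain} with $s_\pm=m_\pm$, the increase of $\Psi$ is at least $0.16\alpha^2-5\eta\ge\alpha^2/10$.
\end{proof}

Put $\bar\kappa=\min\{\kappa,\log(2D)/\eps\}$. We count the computation of a bid as one arithmetic operation.

\begin{lemma}\label{lem:work}
If a round starts at a reduced vector, its auctions can be carried out in $O(nmH\bar\kappa\log(2n))$ operations.
\end{lemma}
\begin{proof}
We first bound the number $X$ of moves. Each move adds at least $\eta/(n\kappa)$ to the movement, so $X=O(nH\kappa)$. For a second bound, note that the coordinates of a reduced vector lie in $[1/(md_{\max}),\,D/(md_{\min})]$. Some agent $k$ changes $\log\beta_k$ by at most $\alpha+\eta$ in the whole round. An agent $i$ who is about to be raised holds a chore, so $\beta_i\le e^{2\eta}D\beta_k$. Moreover, $P(\beta)\ge1/2$ gives $\beta_i\ge1/(2md_{\max})$ at all times. Each $\log\beta_i$ thus stays in an interval of length $O(\log(2D))$, and it is monotone within each auction. So $X=O(n\log(2D)/\eta)$. Together, $X=O(nH\bar\kappa)$.

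Keep the agents in a list in which all arcs point forward. Initially there are no arcs, and transfers create none. By the invariant, an agent who has just been raised has no incoming arc; put her first. An agent who has just been lowered has no outgoing arc; put her last. Always serve the first violating agent in the ascending auction, and the last one in the descending auction. Among possible partners for a chore, choose the one with the smallest index.

Call a transfer \emph{exhausting} if it makes some $x_{ij}$ zero. In the ascending auction lowest bids only rise, so $x_{ij}$ is exhausted at most once between two moves of $i$. In the descending auction lowest bids only fall, so $x_{ij}$ becomes positive at most once between two moves of $i$. Hence there are $O(nm+mX)$ exhausting transfers.

Each service contains at most one other transfer, and ends either with a move or with the violation removed. It remains to count how often a transfer creates a violation. Between two consecutive moves the services proceed along the list, so this happens at most once per partner. In that period each chore has a single partner, who changes only after an exhausting transfer. So the numbers of services and of transfers are $O(nm+mX)$.

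Finally, an agent gains usable arcs only through her own moves. She therefore scans the chores once per auction and once per move. Heaps for the violating agents, and for the bidders and holders of each chore, support each step in $O(\log(2n))$ operations.
\end{proof}

\begin{theorem}\label{thm:strong}
In any linear Fisher market with chores, an $\eps$-strongly approximate CE can be computed with either
\begin{enumerate}
\item[(a)] $O(\log(2m)/\eps^2)$ LPs and $\tilde O(nm\bar\kappa\min\{n,1/\eps\}/\eps^2)$ further arithmetic operations, or
\item[(b)] one LP and $\tilde O(nm\bar\kappa/\eps^3)$ further arithmetic operations.
\end{enumerate}
Without its LP, method (b) returns an $\eps$-approximate CE. Both methods run in time polynomial in $1/\eps$ and the bit length of the input.
\end{theorem}
\begin{proof}
For (a), run Algorithm~\ref{alg} with $H=\min\{n,H_0\}$. By Lemmas~\ref{lem:start} and~\ref{lem:progress} there are at most $1+10\log m/\alpha^2$ rounds. Lemmas~\ref{lem:round} and~\ref{lem:work} give the claim.

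For (b), take $H=H_0$. In line~\ref{line:gfw}, instead of taking a GFW step, replace each $\beta_i$ by $\max_jp_j(\beta)/d_{ij}$ and rescale. The replacement keeps all prices and increases no $\beta_i$. It therefore produces a reduced vector without decreasing $\Psi$, and the same bound on the number of rounds holds. The final balanced pair gives an $\eps$-approximate CE by (F2).

Each $\beta_i$ has polynomial bit length. Each transfer changes $x$ by an affine map with coefficients of polynomial length, so the length of a common denominator of $x$ grows only additively.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{definition}[\cite{AKV,BPR}]
An instance of \emph{Sink-of-Verifiable-Line} (SVL) consists of Boolean circuits $S$ and $V$, a string $v_0$, and an integer $T\ge2$ in binary. Write $v_t=S^t(v_0)$. It is promised that, for $0\le t\le T$, $V(v,t)=1$ if and only if $v=v_t$. The task is to find $v_T$.
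\end{definition}

For an instance of size $s$, walking along the line takes time $s^{O(1)}T$. Our assumption is that no algorithm solves SVL in time $s^{O(1)}T^{1-\zeta}$ for a constant $\zeta>0$. It holds when $S$ and $V$ are oracles and the $v_t$ are long random strings, since no string can then be found before its predecessor. Continuous verifiable delay functions~\cite{EFKP} aim at a closely related property for explicit circuits.

\begin{theorem}\label{thm:lower}
Given an SVL instance, let $M=s\,2^{\sqrt{\log T}}$. In time $M^{O(1)}$ one can construct a market with equal earning requirements, and a number $\eps\ge T^{-1/2}M^{-O(1)}$, such that $v_T$ can be read off from any $\eps$-strongly approximate CE.
\end{theorem}

\begin{corollary}\label{cor:lower}
Let $0<\zeta<1$, and consider markets $I$ with equal earning requirements. Suppose that an $\eps$-strongly approximate CE can be found in time $|I|^{O(1)}\eps^{-2+\zeta}$, or that an $\eps$-approximate CE can be found in time $|I|^{O(1)}\eps^{-1+\zeta}$. Then SVL can be solved in time $s^{O(1)}T^{1-\zeta/3}$.
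\end{corollary}
\begin{proof}
In the first case, Theorem~\ref{thm:lower} solves SVL in time $M^{O(1)}T^{1-\zeta/2}\le s^{O(1)}T^{1-\zeta/3}$.

We reduce the second case to the first. Take $H=n$ in Section~\ref{sec:auction}, so that $\eta=\Theta(\eps/n)$. Compute an $\eps'$-approximate CE $(p,x)$ with $\eps'=c\eps^2/n^2$, where $c$ is a small constant. Truncating the output, we may assume that it has polynomial length. Put $\beta_i=\max_jp_j/d_{ij}$. Then $p\le p(\beta)$, and condition (2) gives $\inp p{x_i}\le L_i(\beta,x)\le\inp p{x_i}/(1-\eps')$. After normalizing the columns of $x$, we have
\[
L_i(\beta,x)=\frac{1+O(\eps')}n,\qquad\sum_{i,j}\big(\beta_id_{ij}-p_j(\beta)\big)x_{ij}=O(\eps').
\]
The entries that violate $2\eta$-tightness thus carry total load $O(\eps'/\eta)=O(c\eps/n)$. Reassigning them to agents who attain $p_j(\beta)$ gives a balanced pair. By Lemma~\ref{lem:round}, we obtain an $\eps$-strongly approximate CE in time $|I|^{O(1)}\eps^{-2+2\zeta}$.
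\end{proof}

The proof of Theorem~\ref{thm:lower} has two steps. First we build a quadratic function on a cube whose approximate stationary points all contain $v_T$. It simulates a counter, and its largest and smallest coefficients differ by a factor of only about $T$. Then we represent a variable with coefficients of size $E$ by an agent whose $\beta_i$ varies by about $\sqrt E$. This explains the accuracy $T^{-1/2}$.

\subsection{A Quadratic Function That Follows the Line}

Let $K=\lceil\sqrt{\log_4T}\rceil$ and $N=4^K$. Then $T\le N^K\le N^2T$ and $N=M^{O(1)}$. Extend the line by repeating $v_T$, and assume from now on that $T=N^K$. Circuits of size $s^{O(1)}$ still compute $v_{\tau+1}$ from $(\tau,v_\tau)$ and test whether $v=v_{\tau+1}$. We write $0\le\tau<T$ in base $N$ as $\tau=\sum_{k=1}^Kt_kN^{k-1}$.

\paragraph{Items and codes.} The nodes of a circuit are its inputs and its gates, and each gate reads two distinct nodes. An \emph{item} of an input is a value for it. An item of a gate is an assignment to the two nodes it reads, together with the resulting value of the gate. Two items \emph{conflict} if they disagree on some node. A \emph{code} is a conflict-free choice of one item per node, that is, a complete evaluation of the circuit.

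The \emph{verifier} takes a string $v$ and the digits of $\tau$, with one input bit for each statement ``$t_k=t$''. It checks that exactly one such bit is set for each $k$ and that $v=v_{\tau+1}$. Its accepting codes are $C_0,\dots,C_{T-1}$, one for each $\tau$.

\paragraph{Levels.} Each variable $z_a\in[0,1]$ will have a level in $\{0,\dots,K\}$. Let $\Lambda=M^{O(1)}$ be a power of four that exceeds $2^{24}$ and the number of variables. Put
\[
E_1=\Lambda^5E_0,\qquad E_{k+1}=4^{11}NE_k\quad(k\ge1),\qquad y^*=\Lambda^{-8},
\]
where $E_0>0$ is fixed later. In particular, $E_{k+1}\le\Lambda^5E_k$. When discussing level $k$ we write $E$ for $E_k$. We define a quadratic polynomial $\Phi$ as a sum of terms of two kinds, and call $G_a=\partial\Phi/\partial z_a$ the \emph{field} of $a$.

\paragraph{Latches.} A \emph{latch} stores a code of a circuit with $g$ nodes. It has a variable $Z_u$ for each item $u$, and a variable $y$ called its \emph{lock}. Each item has a \emph{guard} $\gd_u$, which is a Boolean constant or a variable of a higher level. It also has a \emph{drive} $\dr_u$, which is an affine function of other variables. The latch contributes
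\begin{multline*}
Ey\Big(2\Big(\sum_uZ_u-g\Big)+\frac y2-y^*-\Lambda^{-9}+2y^*\sigma\Big)\\
-100E\Big(\sum_{\{u,u'\}\text{ in conflict}}Z_uZ_{u'}+\sum_uZ_u(1-\gd_u)\Big)+\frac E{\Lambda^9}\sum_uZ_u\dr_u
\end{multline*}
to $\Phi$, where $\sigma$ is defined below. A code is \emph{allowed} if all its guards equal $1$. The weak drives write a code, and the lock then holds it with strength $E$.

\paragraph{Switches.} A \emph{switch} with weight $\omega$ and affine test $\varphi$ is a variable $z$ that contributes $\omega z\varphi$ to $\Phi$. Write $\AND(\ell_1,\dots,\ell_r)=\frac13-\sum_i(1-\ell_i)$. Every latch has the following switches in its own level.
\[
\begin{array}{lll}
\text{switch}&\text{weight}&\text{test}\\\hline
\text{flag }F&E/10&y-1/2\\
\text{output }O_u&E/\Lambda^2&\AND(F,Z_u)\\
\text{negated output }O'_u&E/\Lambda^3&1/2-O_u\\
\text{start }\sigma&E/\Lambda^7&\AND(\text{flag of its source},\ \text{its pointer})\\
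\text{probe }Q&E/\Lambda^9&y-y^*/4
\end{array}
\]
Sources and pointers are defined next. A missing one is omitted from the test.

\paragraph{Registers.} Level $k\ge1$ has $N$ latches $R_{k,0},\dots,R_{k,N-1}$ for the verifier, called \emph{registers}. Let $F_{k,t}$ be the flag of $R_{k,t}$. The \emph{pointer} $\pi_{k,t}$ of this register is a level-$k$ switch with weight $E/1000$ and test $\AND(F_{k,0},\dots,F_{k,t-1},1-F_{k,t})$. The last argument is omitted if $t=N-1$.

In $R_{k,t}$, the input item that sets the bit ``$t_l=t'$'' to $1$ has guard $\pi_{l,t'}$ if $l>k$. Its guard is the truth value of $t'=t$ if $l=k$, and that of $t'=N-1$ if $l<k$. Rejecting items of the output gate have guard $0$. All other guards are $1$.

\paragraph{Workers.} Let $\Gamma$ be the following circuit, whose inputs are the outputs of all registers. It sets $t_k$ to the least $t$ for which all outputs of $R_{k,t}$ are $0$, or to $N-1$ if there is none. These digits define $\tau$. If $\tau=0$ it sets $v=v_0$. Otherwise it reads the string $v$ from $R_{k,t_k-1}$, for the least $k$ with $t_k>0$. It computes the successor $v'$ of $(\tau,v)$ and evaluates the verifier on $(\tau,v')$. For each item $u$ of the verifier, a node $c_u$ of $\Gamma$ says whether $u$ occurs in this evaluation.

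Let $\Gamma$ have $q$ gates, in topological order. Level $0$ has latches $W_0,\dots,W_q$, called \emph{workers}. The circuit of $W_i$ consists of the inputs and the first $i$ gates of $\Gamma$. The items that give the input $O_u$ the values $1$ and $0$ have guards $O_u$ and $O'_u$, respectively. All other guards are $1$.

\paragraph{Sources and drives.} The \emph{source} of $W_i$ is $W_{i-1}$ for $i\ge1$. The source of a level-$1$ register is $W_q$, and that of a level-$k$ register is $R_{k-1,N-1}$ for $k\ge2$. In the following list, $O_u$ denotes an output of the source, and $[c=b]$ is the sum of the source's outputs over the items of node $c$ that give it value $b$.
\begin{itemize}
\item In $W_0$, let $\dr_u=\gd_u-\frac12$.
\item In $W_i$, the item of the new gate that reads $c=b$ and $c'=b'$ has drive $[c=b]+[c'=b']-\frac32$.
\item In level $1$, let $\dr_u=[c_u=1]-\frac12$.
\item In all other cases, let $\dr_u=O_u-\frac12$.
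\end{itemize}
All drives take values in $[-2,8]$ on the cube.

\paragraph{Twins.} Finally, each variable $z$ defined so far, other than a lock, receives a \emph{twin}. This is a switch in the same level with weight $E/\Lambda^{18}$ and test $\frac12-z$. Variables other than locks are called \emph{ordinary}.

Let $w_{ab}$ be the coefficient of $z_az_b$ in $\Phi$, for $a\ne b$. The construction has the following properties.
\begin{enumerate}
\item[(P1)] $|w_{ab}|\le101E_l$, where $l$ is the lower of the two levels. In level $k$, $|G_a|\le\Lambda^2E_k$ on the cube.
\item[(P2)] If $w_{ab}<0$, then $a$ and $b$ are ordinary and have the same level.
\item[(P3)] A lock interacts only with ordinary variables of its own level. The only squares in $\Phi$ are the terms $Ey^2/2$.
\end{enumerate}

Call a level \emph{stable} at $z$ if each of its variables has $z_a=1$ when $G_a>E/\Lambda^{19}$, and $z_a=0$ when $G_a<-E/\Lambda^{19}$. Call it \emph{settled} if its ordinary variables are Boolean, twins are complementary, and every lock is in one of three states: $(y,Q,F)=(0,0,0)$, or $(y,Q,F)=(1,1,1)$, or \emph{poised}. Poised means that $0<y<1$, $(Q,F)=(1,0)$ and $G_y=E(y-y^*)$.

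\begin{lemma}\label{lem:network}
If all levels from $\max\{k-1,0\}$ upward are stable, then level $k$ is settled. If all levels are stable, the variables $Z_u$ of $R_{K,N-1}$ indicate the code $C_{T-1}$, which contains $v_T$.
\end{lemma}
\begin{proof}
\emph{Switches.} Consider a stable level. The field of a switch differs from $\omega\varphi$ only through the terms in which it is read. Apart from at most $E/\Lambda^{18}$ due to its twin, these contribute at most $3E/\Lambda^3$ for an output, $101E/\Lambda^4$ for a negated output, and $2y^*E$ for a start. A pointer is read by one start and by one guard in each lower register, which contribute less than $E/30000$ in total. So each of these switches, and each twin, equals $1$ if $\varphi\ge\frac1{10}$ and $0$ if $\varphi\le-\frac1{10}$. Probes obey this rule with $y^*/10$ in place of $\frac1{10}$.

In particular, all arguments of a positive pointer exceed $\frac12$, so at most one pointer in the level is positive. A flag therefore receives at most $E/1000+3E/\Lambda$ from its readers, and it obeys the rule too.

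\emph{Latches.} Call a latch \emph{closed} if $y=F=1$ and both $Z$ and $O$ indicate the same allowed code. Call it \emph{open} if $y\le\frac15$ and its flag and outputs are $0$. Consider a latch with Boolean guards in a stable level. If $Z_u>0$, stability forces $\gd_u=1$, and the items in conflict with $u$ sum to at most $0.03$. So the items of any one node sum to at most $1$, and to at most $0.06$ if two of them are positive. The field of the lock is
\begin{equation}\label{eq:lock}
G_y=E\Big(2\Big(\sum_uZ_u-g\Big)+y-y^*+2y^*\sigma+\frac F{10}+\frac{Q-1}{\Lambda^9}\Big).
\end{equation}
If $y>0$, stability gives $\sum_uZ_u\ge g-0.6$. Each node then has exactly one positive item, of value at least $0.4$, and no two of these conflict. Thus the support of $Z$ is an allowed code. If moreover $y\ge y^*/2$, each item of this code has field at least $E(y^*-3\Lambda^{-9})$, and so equals $1$. If $y>\frac15$, then \eqref{eq:lock} forces $y=1$. Hence the latch is open or closed.

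Guards come from higher levels, so we may argue downward from level $K$ for as long as the levels are stable. In these levels every latch is open or closed, and the negated outputs are correct. In each such level $l\ge1$ the pointer $\pi_{l,t_l}$ is $1$ and the others are $0$, where $t_l$ is the digit computed by $\Gamma$. Every latch has exactly one allowed code. For $R_{l,t}$ it is the code whose index has digits $t_K,\dots,t_{l+1},t,N-1,\dots,N-1$. For a worker it is the evaluation of its circuit on the actual register outputs. If levels $1,\dots,K$ are all stable, the register read by $\Gamma$ is closed and holds $C_{\tau-1}$, so $\Gamma$ computes $C_\tau$.

\emph{Drives.} Now consider a latch of level $k$. Its start is Boolean, and its source, if it has one, is open or closed. If the source is open, all drives are at most $-\frac12$. Otherwise the drives are at least $\frac12$ on one code and at most $-\frac12$ elsewhere. If $\sigma=1$, this code is the allowed one, by the preceding paragraph. There are three cases.
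\begin{itemize}
\item Suppose $\sigma=1$. Items outside the allowed code vanish: by the above if $y>0$, and by their negative drives if $y=0$. The items of the code then have positive field and equal $1$. By \eqref{eq:lock}, $y=1$, so the latch is closed.
\item Suppose $\sigma=0$ and $y=0$. Items with a negative drive or a zero guard vanish. The others do not conflict with each other, so they equal $1$.
\item Suppose $\sigma=0$ and $y>0$. If the latch is not closed, then $F=0$, and \eqref{eq:lock} gives $y\ge y^*/2$. Hence $Z$ indicates a code, $Q=1$, and $G_y=E(y-y^*)$. The lock is poised.
\end{itemize}
In every case the probe and the twins take the required values. So level $k$ is settled.

Finally, let all levels be stable. By the first case, $W_0,\dots,W_q$ are closed in turn. Then $R_{1,t_1}$ is closed, which forces $t_1=N-1$. Then $R_{2,t_2}$ is closed, and so on up to $R_{K,N-1}$.
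\end{proof}

\subsection{The Market}

With equal requirements, all loads at an equilibrium are close to a common value, which depends on every agent. We use this dependence to produce the negative coefficients of $\Phi$. It also creates a difficulty, because a small disturbance in a high level could overwhelm a low level. We therefore add agents, called \emph{trimmers}, that cancel the effect of a settled level exactly.

\paragraph{Scales.} Let $h=\Lambda^C$ for a large integer constant $C$, and let $n=h^8$. We write $X\lesssim Y$ if $|X|\le\Lambda^cY$ for an absolute constant $c$ that does not depend on $C$. Put
\[
r_k=16\sqrt{nE_k},\qquad f_k=\frac{E_k}{r_k}=\frac{r_k}{256n},\qquad\eps=\frac{f_0}{h^2},
\]
and choose $E_0$ so that $r_K=n^{-2}$. Since $E_K/E_0\le\Lambda^5N^{11}T$, we have $\eps\ge T^{-1/2}M^{-O(1)}$. A variable $a$ of level $k$ has \emph{range} $\rho_a=r_k$ if it is ordinary, and $\rho_a=\sqrt{E_k}=r_k/(16h^4)$ if it is a lock. Two ordinary variables, possibly equal, are \emph{near} if their ranges differ by a factor of at most $h^2$.

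\paragraph{Agents.} Each variable $a$ is an agent, with \emph{interval} $[-\rho_a/2,\rho_a/2]$. For each level $l$ and each ordered pair $(a,b)$ of ordinary variables of levels at least $l$, possibly equal, there is a trimmer $i$ of level $l$. Its interval is $[0,\bar\xi_i]$, where $\bar\xi_i\lesssim r_l/h^4$ is chosen below. The remaining $n_0\ge n/2$ agents are identical \emph{ground} agents, and we write $\beta_0$ for their common coordinate. When $\beta_0=1$ we write
\[
\xi_i=\beta_i-1,\qquad z_a=\tfrac12+\xi_a/\rho_a .
\]

\paragraph{Terms.} We specify the market through a function $\hat P(\beta)$, the sum of the following concave homogeneous terms.
\begin{enumerate}
\item The ground has the term $(n_0-\sum_lc_l)\beta_0$, where $c_l\lesssim r_l/h^4$ is chosen below.
\item Variable $a$ has the term $(1+G_a(\frac12,\dots,\frac12)/\rho_a)\beta_a$.
\item The trimmer $i$ of level $l$ for the pair $(a,b)$ has the term
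\[
\beta_i+\frac{f_l}h\Big(\min\{\beta_i,\beta_a\}+\min\{\beta_i,\beta_b\}-\frac32\beta_i\Big).
\]
\item A non-ground agent $i$ with interval $[\xi^-,\xi^+]$ has two \emph{walls},
\[
-\tfrac14\big(\beta_i-(1+\xi^+)\beta_0\big)_+-\tfrac14\big((1+\xi^-)\beta_0-\beta_i\big)_+ .
\]
\item A \emph{spring} of stiffness $\gamma$ between $a$ and $b$ is the term
\[
-\frac{\gamma\Delta}2\sum_{-2r/\Delta\le j<2r/\Delta}\Big|\beta_a-\big(1+(j+\tfrac12)\Delta\big)\beta_b\Big| .
\]
Here $r=r_k$ for the highest level $k$ of a non-ground endpoint. The mesh $\Delta$ is $\rho_y/h^2$ if an endpoint is a lock $y$, and $r/(nh^2)$ otherwise. Distinct variables $a,b$ are joined with stiffness
\[
\gamma_{ab}=\frac{w_{ab}}{\rho_a\rho_b}+\frac1n\,\mathbf 1[a,b\text{ are ordinary and near}].
\]
An ordinary variable $a$ is joined to the ground with stiffness $1-\frac1n-\sum_b\gamma_{ab}$. A trimmer is joined to the ground with stiffness $1$.
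\end{enumerate}

By (P1)--(P3), all stiffnesses are nonnegative, and we omit springs of stiffness zero. Terms of types 2 and 3 have the level of their agent. A spring has the lowest level of its non-ground endpoints.

A spring of level $l$ has $\gamma r\lesssim r_l$. If an endpoint is a lock $y$, it even has $\gamma r\lesssim\rho_y$, or equivalently $\gamma\rho_y\lesssim f_l$. In both cases $\gamma\Delta\lesssim f_l/h^2$ and $r^2\le\Delta$. Suppose that $\beta_0=1$ and every $\xi_i$ lies in its interval. Counting the signs of the absolute values shows that the $a$-coordinate of any supergradient of the spring is
\begin{equation}\label{eq:spring}
\gamma(\xi_b-\xi_a)+O(\gamma\Delta),
\end{equation}
and symmetrically for $b$. The value of the spring is $O(\gamma r^2)$.

\paragraph{Tuning the trimmers.} Still assume that $\beta_0=1$ and every $\xi_i$ lies in its interval. Fix a supergradient of each term. The \emph{share} of agent $i$ in a term is $\beta_i$ times the $i$-th coordinate of its supergradient. By homogeneity, the shares in a term add up to its value. For a set $\cF$ of locks, define the \emph{surplus} of level $l$ as
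\[
J_l=\sum_{\text{terms of level }l}\big(\text{value}-\text{shares of }\cF\big)-\sum_{\text{ordinary }a\text{ of level }l}\beta_a-n_l ,
\]
where $n_l$ counts the trimmers and the locks outside $\cF$ in level $l$. Match the term of each agent outside $\cF$ with the quantity subtracted for her. Each resulting summand of $J_l$ is $\lesssim r_l/h^4$, and hence
\begin{equation}\label{eq:surplus}
J_l\lesssim r_l/h^4 .
\end{equation}

Call a state of the variables of levels at least $l$ \emph{ideal} if the ordinary variables are Boolean, twins are complementary, and each $(y,Q,F)$ is $(0,0,0)$, $(y^*,1,0)$ or $(1,1,1)$. Let $\cF$ consist of the locks at $y^*$. For a spring between such a lock and a variable $b$, the difference $\xi_y-\xi_b$ is an integer multiple of $\Delta$. The kinks lie within $O(r^2)\ll\Delta$ of the half-integer multiples. So the share of $b$ is uniquely determined, and
\begin{equation}\label{eq:flat}
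J_l\text{ does not change if each }y\in\cF\text{ varies within }|y-y^*|\le1/(4h^2).
\end{equation}

First put all trimmers of level $l$ at $\xi_i=0$. On ideal states, $J_l$ is then a sum of explicit functions of at most two variables each. The three states of a lock are indicated by $1-Q$, $Q-F$ and $F$. So $J_l$ is a polynomial of degree at most two in the ordinary variables. Write $\bar a$ for the variable complementary to $a$. Using $z_a=z_az_a$ and $z_az_b=1-z_{\bar a}z_{\bar a}-z_az_{\bar b}$, we can write
\[
J_l=c_l-\sum_{(a,b)}m_{ab}z_az_b,\qquad m_{ab}\ge0,\qquad c_l,m_{ab}\lesssim r_l/h^4 .
\]
This defines $c_l$. Now let $i$ be the level-$l$ trimmer for $(a,b)$. If $z_a=z_b=1$ and $0\le\xi_i<r_l/2$, then $\beta_i$ is below $\beta_a$ and $\beta_b$. The term of $i$ and her spring then add up to a fixed piecewise linear function of $\xi_i$, with slopes in $[\frac12,2]$. Choose $\bar\xi_i\le2m_{ab}$ so that this function increases by exactly $m_{ab}$ on $[0,\bar\xi_i]$. These choices are not circular, since $J_l$ involves neither the walls nor the ground term.

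Say that this trimmer is \emph{correct} if $\xi_i=z_az_b\bar\xi_i$. We have arranged that
\begin{equation}\label{eq:trim}
J_l=c_l\quad\text{in every ideal state in which the trimmers of level }l\text{ are correct.}
\end{equation}

\paragraph{Chores.} Substitute $|A-A'|=A+A'-2\min\{A,A'\}$ and $(A-A')_+=A-\min\{A,A'\}$ in $\hat P$, and collect the linear parts. This writes $\hat P$ as a sum of expressions $d\beta_i$ and $\min\{d\beta_i,d'\beta_k\}$, with $d,d'>0$ and $d/d'=1+O(r_K)$. Each expression becomes a chore. The agents that appear in it are \emph{listed} for the chore, and have disutility $d$ or $d'$. Here $\beta_0$ stands for all ground agents. Every other agent has $1.01$ times the largest listed disutility.

Each non-ground agent is listed for three \emph{large} chores: her own chore, with disutility $\frac34\pm0.001$, and two wall chores, with disutility $\frac14$ each. Her other listed disutilities sum to less than $0.001$. All earning requirements are $1/n$. The whole construction takes time $M^{O(1)}$.

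\subsection{Analysis of the Equilibria}

Fix an $\eps$-strongly approximate CE, and take $\beta$ and $x$ from (F3). The ground agents have the same coordinate, and we rescale so that $\beta_0=1$. Every load is then $(1+O(\eps))\lambda$, where $\lambda=P(\beta)/n$. Write $u_i=\inp{d_i}{x_i}$.

\begin{lemma}\label{lem:confine}
Every $\xi_i$ lies in its interval, and each chore is held only by its listed agents.
\end{lemma}
\begin{proof}
Every agent holds part of some chore, and the disutilities for any one chore differ by a factor of at most $1.02$. So the $\beta_i$ differ by at most this factor. Since $P(1,\dots,1)=(1\pm0.01)n$, it follows that $0.9\le u_i\le1.1$ for all $i$.

Suppose a non-ground agent is above her interval and holds only chores for which she is listed. She then holds neither wall chore, so $u_i<0.8$. Suppose instead that she is below her interval and no unlisted agent holds any of her large chores. She then holds all three, so $u_i>1.2$. Both cases are impossible.

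The first proviso holds for an agent with the largest $\beta_i$, and the second for an agent with the smallest. Hence $|\xi_i|\le r_K$ for all $i$. Then no chore is held by an unlisted agent, so both provisos hold for everyone.
\end{proof}

The allocation thus selects a supergradient of every term, and the load of each non-ground agent is the sum of her shares. The same holds for the ground agents together. Walls have value $0$, and an agent in the interior of her interval has share $0$ in them. Let $\cF$ be any set of locks in the interior of their intervals. Summing the loads of the agents outside $\cF$ gives
\begin{equation}\label{eq:lambda}
(n-|\cF|)(\lambda-1)=\sum_{a\text{ ordinary}}\xi_a+\sum_l(J_l-c_l)+O(n\eps).
\end{equation}
In particular $\lambda-1\lesssim r_K$. For an agent of level $k$, the relation $u_i=(1+O(\eps))\lambda/(1+\xi_i)$ then gives $u_i-(\lambda-\xi_i)\lesssim f_k/h^2$.

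Let $\nu_i$ be the contribution of the walls to $u_i$. It can be negative only at the upper end of the interval, and positive only at the lower end. We compute $u_i$ term by term using \eqref{eq:spring}, and compare it with $\lambda-\xi_i$. For an ordinary variable $a$, a lock $y$ and a trimmer $i$, each of level $k$, this yields
\begin{align}
\frac{G_a(z)}{r_k}+\frac1n\sum_{b\text{ near }a}\xi_b-(\lambda-1)+\nu_a&\lesssim f_k/h,\label{eq:ord}\\
\frac{G_y(z)}{\rho_y}-(\lambda-1)+\nu_y&\lesssim f_k,\label{eq:lk}\\
\frac{f_k}h\Big(z_a+z_b-\frac32\Big)-(\lambda-1)+\nu_i&\lesssim f_k/h^2.\label{eq:tr}
\end{align}
In \eqref{eq:ord} we used that the stiffnesses at $a$ add up to $1-1/n$, and that trimmers contribute $\lesssim f_k/h$ to $u_a$. In \eqref{eq:lk} we used $\gamma\rho_y\lesssim f_k$. A lock has no spring to the ground, and the remaining $\xi_y=E_k(y-\frac12)/\rho_y$ supplies the square term of $\Phi$. In \eqref{eq:tr}, $(a,b)$ is the pair of the trimmer, and we assume that $z_a$ and $z_b$ are Boolean.

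\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\hat r$ be the largest $r_k$ for which level $k$ is not settled, or $0$ if there is none. Let $\cF$ be the set of poised locks in the levels with $r_k>\hat r$. Let $\tilde r$ be the largest $r_l$ with $J_l\ne c_l$, or $0$ if there is none. In a settled level the ordinary $\xi_a$ sum to zero, because twins are complementary. So \eqref{eq:surplus} and \eqref{eq:lambda} give
\begin{equation}\label{eq:field}
\lambda-1\lesssim\frac{\hat r+\tilde r/h^4}n+\eps .
\end{equation}

We claim that $\tilde r\le h^2\hat r$. Suppose instead that $\tilde r=r_l>h^2\hat r$. All levels from $l$ upward are then settled, and \eqref{eq:field} gives $\lambda-1\lesssim f_l/h^2$. By \eqref{eq:tr}, every trimmer of level $l$ is correct. A poised lock of level $l$ has $\nu_y=0$ and $G_y/\rho_y=\rho_y(y-y^*)$. So \eqref{eq:lk} gives $y-y^*\lesssim f_l/\rho_y\lesssim h^{-4}$. Locks of other levels do not appear in $J_l$. By \eqref{eq:flat} and \eqref{eq:trim}, $J_l=c_l$, a contradiction.

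Since $|\cF|\le\Lambda$, the claim and \eqref{eq:lambda} give
\[
\lambda-1-\frac1n\sum_{b\text{ ordinary}}\xi_b\lesssim\frac{\hat r}{nh^2}+\eps .
\]
Consider a level $k$ with $\Lambda^3r_k\ge\hat r$, and an ordinary variable $a$ in it. The levels with $r_l>h^2r_k$ are settled and contribute nothing to this sum. Those with $r_l<r_k/h^2$ contribute $\lesssim r_k/h^2$. Hence $\lambda-1-\frac1n\sum_{b\text{ near }a}\xi_b\lesssim f_k/h^2$. Moreover, $\lambda-1\lesssim f_k$ by \eqref{eq:field}. Now \eqref{eq:ord} and \eqref{eq:lk} give
\[
G_a(z)+r_k\nu_a\lesssim E_k/h,\qquad G_y(z)+\rho_y\nu_y\lesssim E_k/h^4 .
\]
For large $C$, both errors are below $E_k/\Lambda^{19}$. By the sign condition on $\nu$, level $k$ is stable.

If $\hat r=r_k>0$, this shows that all levels from $\max\{k-1,0\}$ upward are stable. By Lemma~\ref{lem:network}, level $k$ is then settled, a contradiction. So $\hat r=0$, and every level is stable. By Lemma~\ref{lem:network} again, the items of $R_{K,N-1}$ whose agents have $\beta_a>\beta_0$ form the code $C_{T-1}$, which contains $v_T$. These coordinates differ from $\beta_0$ by $r_K/2$, so the leading bits of the prices suffice to read the code.
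\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

Consider markets whose earning requirements are equal, or within a polynomial factor of each other. Under the SVL assumption, the best exponent of $1/\eps$ is $1$ for approximate CE and $2$ for strongly approximate CE. GFW attains both, by Theorem~\ref{thm:weak} and by~\cite{CKMN}. With auctions, the number of LPs depends only on $\eps$ and $\log m$.

\paragraph{Remaining gaps.} When $\kappa$ is very large, our auctions pay an extra factor $\log(2D)/\eps$, and we do not know whether this is necessary. We also do not know whether nearly linear dependence on $nm$ can be combined with the optimal exponents. Finally, our results are worst-case bounds, and we have not tested the auctions experimentally.

\end{document}
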